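# Decay and stability of large solutions to a fourth-order parabolic equation with cubic nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\partial_tu+\Delta^2u=\pm\nabla\cdot(|\nabla u|^2\nabla u)$ on $\mathbb R^n$, Li and Melcher proved that global solutions with VMO data decay and are stable, assuming small data when the sign is non-coercive. We show that their theorem holds without this assumption if and only if $n\ge4$. For $n\le3$ we construct a self-similar solution with Schwartz profile, which also yields non-uniqueness for zero initial data in every dimension. For $n\ge5$, decay and stability extend to all global solutions with bounded slope, and this fails for $n=4$. The positive results hold with BMO replaced by the largest critical space $\dot B^0_{\infty,\infty}$.

## 1 Introduction and main results

This paper is concerned with the epitaxial growth equation
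$$\partial_tu+\Delta^2u=\nabla\cdot F(\nabla u)\quad\text{in }\mathbb R^n\times(0,\infty),\tag{1}$$
where
$$F(0)=0,\qquad |F(\xi)-F(\eta)|\le C(|\xi|+|\eta|)^2|\xi-\eta|.\tag{2}$$
The main examples are $F(\xi)=\pm|\xi|^2\xi$. For these, (1) is the gradient flow of $\int\frac12|\Delta u|^2\pm\frac14|\nabla u|^4$ and is invariant under $u\mapsto u(\lambda x,\lambda^4t)$. The plus sign is called coercive and the minus sign non-coercive.

A variational theory on bounded domains was developed by King, Stein and Winkler [8]. Ishige, Miyake and Okabe [7] obtained existence and blow-up results for the non-coercive equation on $\mathbb R^n$. Our starting point is the work of Li and Melcher [10], who use the norms
$$\|u\|_{X_T}=\sum_{j=1}^2\Big[\sup_{0<t\le T}t^{j/4}\|\nabla^ju(t)\|_\infty+\sup_{x,\ r^4\le T}\Big(\frac1{|B(x,r)|}\int_0^{r^4}\!\!\int_{B(x,r)}|\nabla^ju|^{4/j}\Big)^{j/4}\Big].$$
Write $X=X_\infty$, and let $X_0$ consist of those $u\in X$ with $\|u\|_{X_T}\to0$ as $T\to0$. Let VMO be the closure of $C_0^\infty$ in BMO.

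Theorem 1 of [10] gives a unique small solution for small BMO data. Theorem 2 of [10] concerns solutions $u\in X_0$ with VMO data, for $n\ge2$. It states that $\|u(t+\cdot)\|_X\to0$ and that $u$ is stable under BMO perturbations, provided that the sign is coercive or the data are small. Our main purpose is to decide when this smallness is needed.

We work in larger spaces. With $S(t)=e^{-t\Delta^2}$, set
$$\|u\|_{Y_T}=\sup_{0<t<T}t^{1/4}\|\nabla u(t)\|_\infty,\qquad \|a\|_{\mathcal B_T}=\|S(\cdot)a\|_{Y_T},$$
where $a$ is a tempered distribution modulo constants. The index $T=\infty$ is omitted. Thus $\mathcal B$ is the Besov space $\dot B^0_{\infty,\infty}$. Let $\mathcal B_0\supset\mathrm{VMO}$ be the closure of $C_0^\infty$ in $\mathcal B$. A *mild solution* satisfies
$$u(t)=S(t)u_0+G(u)(t),\qquad G(u)(t)=\int_0^t\nabla\cdot S(t-s)F(\nabla u(s))\,ds.$$
For $u_0\in\mathcal B_0$, a *global solution* is a mild solution with $\|u\|_{Y_T}<\infty$ for all finite $T$ and $\|u\|_{Y_T}\to0$ as $T\to0$. No bound is imposed as $t\to\infty$.

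**Theorem 1.** *Assume (2). There is $\rho>0$ such that the following holds for all $T\in(0,\infty]$.*

*(i) If $\|u_0\|_{\mathcal B_T}\le\rho$, there is a unique mild solution with $\|u\|_{Y_T}\le2\rho$. Two such solutions satisfy*
$$\|u-v\|_{Y_T}+\sup_{t<T}\|u(t)-v(t)\|_{\mathcal B_T}\le C\|u_0-v_0\|_{\mathcal B_T}.\tag{3}$$

*(ii) Conversely, every mild solution $u\in Y_T$ satisfies $\|u_0\|_{\mathcal B_T}\le\|u\|_{Y_T}+C\|u\|_{Y_T}^3$.*

The space $\mathcal B$ is strictly larger than BMO, since it contains $\sum_{j\ge1}\cos(2^jx_1)$. By an observation of Meyer [11], it is the largest critical space: a translation and dilation invariant seminorm that controls $|\nabla S(1)a(0)|$ also controls $\|a\|_{\mathcal B}$. The proof of Theorem 1 is short, and follows the treatment of a quadratic surface growth model by Blömker and Romito [2].

The next theorem is our main result.

**Theorem 2.** *Let $u$ be a global solution with data $u_0\in\mathcal B_0$ of arbitrary size. Assume one of the following.*

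- *(a) $F(\xi)=|\xi|^2\xi$ and $n\ge1$.*
- *(b) $F(\xi)=-|\xi|^2\xi$, $n\ge4$ and $u\in Y$.*
- *(c) $F(\xi)=-|\xi|^2\xi$, $n\ge5$ and $\|\nabla u(t)\|_\infty=O(t^\beta)$ as $t\to\infty$, where $\beta>0$ is a certain constant depending only on $n$.*

*Then:*

*(i) $u\in Y$, and $\|u(t)\|_{\mathcal B}+\|u(t+\cdot)\|_Y+t^{1/4}\|\nabla u(t)\|_\infty\to0$ as $t\to\infty$.*

*(ii) There are $\delta_u,C_u>0$ such that every $v_0$ with $\|u_0-v_0\|_{\mathcal B}<\delta_u$ generates a mild solution $v\in Y$ with $\|u-v\|_Y\le C_u\|u_0-v_0\|_{\mathcal B}$.*

*(iii) If $u_0\in\mathrm{VMO}$, then (i) and (ii) also hold with $\mathrm{BMO}$ and $X$ in place of $\mathcal B$ and $Y$.*

Since $X_0\subset Y$, case (b) removes the smallness assumption from [10, Theorem 2] for $n\ge4$. In cases (a) and (c), the bound $\|\nabla u(t)\|_\infty\le Ct^{-1/4}$ at large times, which is part of the hypothesis $u\in X_0$, becomes a conclusion. Both restrictions on the dimension are sharp.

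**Theorem 3.** *Let $F(\xi)=-|\xi|^2\xi$.*

*(i) For $n\le3$ there is a radial Schwartz function $U\ne0$ such that $U(x/(1+t)^{1/4})$ is a solution in $X_0$. Hence Theorem 2(b) fails for $n\le3$.*

*(ii) For $n=4$, the function $2\sqrt2\arctan(|x|^2/2)$ is a static solution in VMO with bounded gradient. Hence Theorem 2(c) fails for $n=4$.*

*(iii) For every $n\ge1$ there is a non-constant mild solution in $X$ with zero initial data.*

By (iii), uniqueness in Theorem 1 and in [10, Theorem 1] fails without the restriction to small solutions. The occurrence of static solutions for $n=4$ was already pointed out in [10].

Two questions remain open here. We do not know whether the growth condition in (c) can be omitted, that is, whether the slope can become unbounded in infinite time. Also, Theorem 3(i) disproves the decay assertion, but we do not determine whether that solution is stable.

For the semilinear heat equation, decay of global solutions in the supercritical range was proved by Souplet [13], and rapidly decaying self-similar solutions were found by Haraux and Weissler [6]. The comparison principle and parabolic monotonicity formula of the second-order theory are not available for (1). For $n=1$, the derivative $\partial_xu$ solves the limit unstable Cahn–Hilliard equation, whose symmetric similarity solutions were studied in [4]. The derivative of our profile is odd.

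As in [10], we split the data into a regular part and a small part, an idea from the Navier–Stokes theory [1, 3, 5]. We then apply Levine's concavity method [9] to the energy of $u$ relative to the small solution. Global existence forces a lower bound on this energy, and that bound replaces coercivity. Case (c) also uses a weighted form of Pohozaev's identity [12]. Theorem 3(i) is proved by shooting.

Section 2 collects linear estimates, and Sections 3, 4 and 5 prove the three theorems in turn. Constants $C$ may change between occurrences, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb R^n)$.

## 2 Preliminaries

The kernel of $S(1)$ is a Schwartz function. Scaling and Young's inequality give
$$\|\nabla^jS(t)a\|_q\le Ct^{-\frac j4-\frac n4(\frac1p-\frac1q)}\|a\|_p,\qquad 1\le p\le q\le\infty.\tag{4}$$
Moreover, $S(t)$ is bounded on $\mathcal B_T$ and on BMO, uniformly in $t$. We quote the following from [10, Lemmas 5 and 6].

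**Lemma 1.** *One has $\|S(\cdot)a\|_X\le C\|a\|_{\mathrm{BMO}}$. If $a\in\mathrm{VMO}$, then $\|S(\cdot)a\|_{X_T}\to0$ as $T\to0$. For $F(\xi)=\pm|\xi|^2\xi$ and $T\le\infty$,*
$$\|G(u)-G(v)\|_{X_T}\le C(\|u\|_{X_T}+\|v\|_{X_T})^2\|u-v\|_{X_T}.$$

The first assertion and Poincaré's inequality yield
$$\|a\|_{\mathcal B}\le C\|a\|_\infty,\qquad \|a\|_{\mathcal B}^4\le C\sup_{x,r}\,r^{4-n}\int_{B(x,r)}|\nabla a|^4.\tag{5}$$
By (4), $\|a\|_{\mathcal B_T}\le CT^{1/4}\|\nabla a\|_\infty$. Hence $\|a\|_{\mathcal B_T}\to0$ as $T\to0$ whenever $a$ is Lipschitz or belongs to $\mathcal B_0$.

## 3 Well-posedness in local Besov spaces

### 3.1 Existence and uniqueness

**Proof of Theorem 1.** For $j=0,1,2$ we have $\int_0^t(t-s)^{-(j+1)/4}s^{-3/4}ds=Ct^{-j/4}$. So (2) and (4) give, for $t<T$,
$$t^{j/4}\|\nabla^j(G(u)-G(v))(t)\|_\infty\le C(\|u\|_{Y_T}+\|v\|_{Y_T})^2\|u-v\|_{Y_T}.\tag{6}$$
Take $j=1$. For small $\rho$, the map $u\mapsto S(\cdot)u_0+G(u)$ is a $\frac12$-contraction of the closed ball of radius $2\rho$ in $Y_T$. This proves existence, uniqueness and the bound for the first term in (3). The second term is bounded by (5) and (6) with $j=0$. Finally, (ii) follows from $S(\cdot)u_0=u-G(u)$. ∎

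A mild solution is Lipschitz at each positive time, so Theorem 1 can be restarted there. Consequently a solution continues, uniquely, as long as its gradient stays bounded. In particular, global solutions are unique.

### 3.2 Higher regularity

From now on $F(\xi)=\pm|\xi|^2\xi$, and we decrease $\rho$ if necessary.

**Lemma 2.** *Let $u,g$ be mild solutions that lie in $Y_T$ for all finite $T$.*

*(i) They are smooth for $t>0$, and their derivatives of positive order are bounded locally uniformly in $t$. If $\|g\|_Y\le1$, then $\|\nabla g_t(t)\|_\infty\le C\|g\|_Yt^{-5/4}$.*

*(ii) Suppose that $\|u\|_{Y_T},\|g\|_{Y_T}\le2\rho$ for some $T$, and that $u_0-g_0\in H^1$. Then $u-g\in C([0,\infty);L^2)\cap C^1((0,\infty);H^j)$ for every $j$.*

*Proof.* (i) Start Duhamel's formula at a positive time and differentiate it $j+1$ times. Let $j-1$ derivatives fall on $F(\nabla u)$, and the other two, together with the divergence, on $S(t-s)$. The singularity $(t-s)^{-3/4}$ is integrable. Thus bounds on the derivatives of orders $1,\dots,j$ give a bound on $\nabla^{j+1}u$ at later times. Time derivatives are obtained from (1). If $\|g\|_Y\le1$, each of these bounds at $t=1$ is at most $C\|g\|_Y$, and scaling gives the stated estimate.

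(ii) The difference $f=u-g$ solves the linear equation
$$f(t)=S(t)f_0+\int_0^t\nabla\cdot S(t-s)(A\nabla f)(s)\,ds,\qquad |A|\le C(|\nabla u|+|\nabla g|)^2,$$
where $A$ is a polynomial in $\nabla u$ and $\nabla g$. On $(0,T)$ the right side is a contraction both for the norm of $Y_T$ and for $\sup t^{1/4}\|\nabla f(t)\|_2$. Hence $\|\nabla f(t)\|_2\le C\|\nabla f_0\|_2$ there, and the formula gives $f\in C([0,T];L^2)$. We repeat this on successive intervals, whose lengths are bounded below on compact subsets of $(0,\infty)$. The induction in (i), carried out in $L^2$, gives the higher derivatives. ∎

## 4 Stability of global solutions

### 4.1 Main idea

Let $u$ be a global solution with $u_0\in\mathcal B_0$. For small $\delta>0$ write $u_0=f_0+g_0$, with $f_0\in C_0^\infty$ and $\|g_0\|_{\mathcal B}\le\delta$. Let $g$ be the small solution with data $g_0$, and put $f=u-g$. Then Lemma 2 applies, and
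$$\|g(t)\|_{\mathcal B}+t^{1/4}\|\nabla g(t)\|_\infty+t^{5/4}\|\nabla g_t(t)\|_\infty\le C\delta.\tag{7}$$
In each of the three cases we shall find a time at which $\|u(t)\|_{\mathcal B}\le C\delta$, with $C=C(n)$. This proves
$$\inf_{t>0}\|u(t)\|_{\mathcal B}=0.\tag{8}$$
We first show that (8) suffices.

### 4.2 From decay to stability

**Proposition 1.** *If (8) holds, then so do conclusions (i)–(iii) of Theorem 2.*

*Proof.* Conclusion (i) follows from (3) with $v=0$, applied from times at which $\|u(t)\|_{\mathcal B}$ is arbitrarily small.

For (ii), put $\theta(t)=t^{1/4}\|\nabla u(t)\|_\infty$. This function is bounded and tends to zero at $0$ and at $\infty$. Given a small $\eta>0$, choose $0<T_0<T_1$ such that $\theta\le\eta$ outside $[T_0,T_1]$ and $\|u_0\|_{\mathcal B_{T_0}}\le\rho/2$.

If $\varepsilon=\|u_0-v_0\|_{\mathcal B}$ is small, Theorem 1 gives a solution $v$ on $(0,T_0)$, which we continue maximally. The function $\phi(t)=\|u-v\|_{Y_t}$ is continuous, and $\phi(T_0)\le C\varepsilon$. As long as $\phi\le\eta$,
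$$t^{1/4}\|\nabla(u-v)(t)\|_\infty\le\varepsilon+Ct^{1/4}\int_0^t(t-s)^{-1/2}s^{-3/4}(\theta(s)+\eta)^2\phi(s)\,ds.$$
If $\eta$ is small, the times $s\notin[T_0,T_1]$ contribute at most $\phi(t)/4$. So do the times $s>(1-h)t$, if $h=h(u)$ is small. For the remaining times, $t^{1/4}(t-s)^{-1/2}s^{-3/4}\le h^{-1/2}s^{-1}$. Therefore
$$\phi(t)\le2\varepsilon+C(u)\int_{[T_0,T_1]\cap(0,t)}\phi(s)\,\frac{ds}s.$$
Gronwall's inequality gives $\phi\le C_u\varepsilon$. For small $\varepsilon$ the value $\eta$ is never reached. Hence $v$ exists for all time and (ii) holds.

For (iii), note that $\|S(t)u_0\|_{\mathrm{BMO}}\to0$ by the density of $C_0^\infty$. By dominated convergence,
$$\|G(u)(t)\|_\infty\le C\int_0^1(1-s)^{-1/4}s^{-3/4}\theta(ts)^3\,ds\to0.$$
Thus $\|u(t)\|_{\mathrm{BMO}}\to0$. By Lemma 1, the contraction argument for Theorem 1 also works in $X_T$, and therefore $\|u(t+\cdot)\|_X\to0$.

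Now let $\varepsilon=\|u_0-v_0\|_{\mathrm{BMO}}$ be small. By (ii) and (6), the pointwise terms in $\|u-v\|_X$ are at most $C(u)\varepsilon$, and so is $\sup_t\|u(t)-v(t)\|_{\mathrm{BMO}}$. For small $T_0$ and large $T_1$, the contraction argument then gives
$$\|u-v\|_{X_{T_0}}+\|(u-v)(T_1+\cdot)\|_X\le C(u)\varepsilon.$$
Split the time integrals in $\|u-v\|_X$ at $T_0$ and $T_1$. The last display controls the first and third pieces, where for the first we cover large balls by balls of radius $T_0^{1/4}$. The pointwise terms control the middle piece, with a factor $\ln(T_1/T_0)$. Hence $\|u-v\|_X\le C(u)\varepsilon$. The same splitting shows that $u\in X$. ∎

### 4.3 Asymptotics of $u$

#### 4.3.1 The coercive case

We move the low frequencies of $f$ into the small solution repeatedly, until nothing is left of $f$.

**Lemma 3.** *In case (a), (8) holds.*

*Proof.* After rescaling we may assume that $\|f_0\|_2\le\delta$. We construct times $t_j$ and small solutions $g^j$ on $[t_j,\infty)$, starting from $t_0=0$ and $g^0=g$.

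Put $f^j=u-g^j$ and $\varepsilon_j=\|f^j(t_j)\|_2$. Since $F$ is monotone,
$$\|f^j(t)\|_2^2+2\int_{t_j}^t\|\Delta f^j\|_2^2\,ds\le\varepsilon_j^2.$$
Choose $t_{j+1}\in(t_j,t_j+2^{-j})$ with $\|\Delta f^j(t_{j+1})\|_2^2\le2^j\varepsilon_j^2$. Let $g^{j+1}$ be the solution with
$$g^{j+1}(t_{j+1})=g^j(t_{j+1})+S(8^{-j})f^j(t_{j+1}).$$
Plancherel's theorem gives $\|a-S(h)a\|_2\le h^{1/2}\|\Delta a\|_2$. Hence $\varepsilon_{j+1}\le2^{-j}\varepsilon_j$, and so $\varepsilon_j\le2^{-j(j-1)/2}\delta$. By (3), (4) and (5),
$$\sup_{t\ge t_{j+1}}\|g^{j+1}(t)-g^j(t)\|_{\mathcal B}\le C8^{jn/8}\varepsilon_j.$$
These bounds sum to at most $C\delta$. For small $\delta$, induction shows that all the data have norm below $\rho$, so the construction continues, and $\|g^j(t)\|_{\mathcal B}\le C\delta$ for all $j$.

Finally, $t_j<2$ and $\|u(2)-g^j(2)\|_2\to0$. Thus $\nabla S(h)g^j(2)\to\nabla S(h)u(2)$ uniformly for each $h>0$, and $\|u(2)\|_{\mathcal B}\le C\delta$. ∎

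#### 4.3.2 The non-coercive case

Write $a=\nabla g$ and $\zeta=\nabla f$, and define
$$W=\tfrac14|\zeta+a|^4-\tfrac14|a|^4-|a|^2a\cdot\zeta=\tfrac14|\zeta|^4+|\zeta|^2a\cdot\zeta+\tfrac12|a|^2|\zeta|^2+(a\cdot\zeta)^2.$$
Then $W\ge0$ by convexity, and $f_t=-\Delta^2f-\nabla\cdot\partial_\zeta W$. We use the quantities
$$E=\int\tfrac12|\Delta f|^2-W,\qquad M=\|f\|_2^2,\qquad D=\|f_t\|_2^2,\qquad Z=\|\Delta f\|_2^2+\|\nabla f\|_4^4.$$
The next lemma holds for every global solution, in every dimension.

**Lemma 4.** *Let $\delta$ be small. There is $\kappa=C(n)\delta$ such that $J=E+M/(8t)$ satisfies, for all $t>0$,*
$$\frac Mt\le16J,\qquad Z\le C(J+tD),\qquad tJ'\le-\frac1{32}\Big(tD+\frac Mt\Big)+\kappa J.\tag{9}$$

*Proof.* Since $\|\zeta\|_2^2\le M^{1/2}\|\Delta f\|_2$, we have
$$\int t^{-1/4}|\zeta|^3+t^{-1/2}|\zeta|^2\le C(Z+M/t).$$
The equation for $f$ gives
$$\tfrac12M'=-\|\Delta f\|_2^2+\int\zeta\cdot\partial_\zeta W,\qquad E'=-D-\int\partial_aW\cdot a_t.$$
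The terms of $\frac12M'+3E$ that do not contain $a$ add up to $\frac12\|\Delta f\|_2^2+\frac14\|\zeta\|_4^4$. Hence (7) implies
$$\tfrac12M'+3E\ge\tfrac15Z-C\delta M/t,\qquad tE'\le-tD+C\delta(Z+M/t).\tag{10}$$
The first inequality and $|M'|\le2\sqrt{MD}\le tD+M/t$ show that
$$Z+M/t\le15(E+tD+M/t).\tag{11}$$
Let $\kappa=15C\delta$, with $C$ from (10), and assume $\kappa\le1/32$. For $\vartheta>0$ put $J_\vartheta=E+\vartheta M/t$. Using (10), (11) and $|M'|\le2tD+M/(2t)$, we obtain
$$tJ_\vartheta'\le-(1-\kappa-2\vartheta)\,tD-(\vartheta/2-\kappa)M/t+\kappa J_\vartheta.\tag{12}$$

We claim that $J_{2\kappa}\ge0$. Suppose instead that $H=-J_{2\kappa}$ is positive at some time. By (12) it stays positive, and $H'\ge(1-5\kappa)D$ from then on. In particular $M>0$, and (10) gives $M'\ge6H$. Therefore
$$MH'\ge\tfrac14(1-5\kappa)(M')^2\ge\tfrac54HM'.$$
So $HM^{-5/4}$ is nondecreasing, and $M'\ge cM^{5/4}$ for some $c>0$. Then $M$ becomes infinite in finite time, contrary to Lemma 2. This proves the claim.

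The claim gives $J\ge M/(16t)$. The other two inequalities in (9) follow from (11) and from (12) with $\vartheta=1/8$. ∎

**Lemma 5.** *In case (b), (8) holds.*

*Proof.* Let $K=1+\|u\|_Y$, which does not depend on $\delta$. Then $|\partial_\zeta W|\le CK^2t^{-1/2}|\zeta|$. Testing the equation for $f$ with $f$ gives
$$\|\Delta f\|_2^2\le\sqrt{MD}+CK^2(M/t)^{1/2}\|\Delta f\|_2.$$
As $W\ge0$, it follows that $J\le CK^4(tD+M/t)$. By (9), $tJ'\le(\kappa-cK^{-4})J$ with $c=c(n)>0$.

For small $\delta$ the coefficient is negative. Then $J\to0$, and hence $M=o(t)$. Since $n\ge4$, interpolation yields
$$\|f\|_\infty^{n+2}\le CM\|\nabla f\|_\infty^n\le CK^nMt^{-n/4}\to0.$$
By (5) and (7), $\limsup_{t\to\infty}\|u(t)\|_{\mathcal B}\le C\delta$. ∎

In case (c), (9) only gives $J=O(t^\kappa)$. The following elliptic estimate shows that little of this energy can lie in any small ball.

**Lemma 6.** *Let $n\ge5$. There is $\alpha=\alpha(n)\in(0,\frac14]$ with the following property. Suppose that $f\in\bigcap_jH^j$, that $h,\Phi\in L^2$, and that*
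$$\Delta^2f+\nabla\cdot(|\nabla f|^2\nabla f)=h+\nabla\cdot\Phi.$$
*Then, with $Z$ as above, for all $x_0\in\mathbb R^n$ and $r,R>0$,*
$$\int_{B(x_0,r)}|\nabla f|^4\le C(r/R)^\alpha\big(Z+R^4\|h\|_2^2+R^2\|\Phi\|_2^2\big).$$

*Proof.* By translation and scaling, take $x_0=0$ and $R=1$. It suffices to bound the finite quantity $I=\int|x|^{-\alpha}(|\nabla^2f|^2+|\nabla f|^4)$. Put
$$e=|\nabla^2f|^2+|x|^{-2}|\nabla f|^2+|x|^{-4}f^2+|\nabla f|^4+|x|^{-4}f^4.$$
Hardy's inequality states that $\int|x|^{-s-p}|\psi|^p\le(\frac p{n-s-p})^p\int|x|^{-s}|\nabla\psi|^p$ for $s+p<n$. It gives $\int e\le CZ$ and $\int|x|^{-\alpha}e\le CI$, with $C$ independent of $\alpha\le\frac14$.

Let $\omega$ be the product of $|x|^{-\alpha}$ and a fixed nonnegative cutoff that equals $1$ on $B(0,1)$ and is supported in $B(0,2)$. We test the equation with
$$\varphi=-\omega\Big(f+\frac3{n-4}\,x\cdot\nabla f\Big).$$
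This function belongs to $H^2$ because $4+2\alpha<n$, and $\|\varphi\|_{H^1}^2\le C\int e\le CZ$. Integration by parts gives
$$\int\omega\,\nabla^2f:\nabla^2(x\cdot\nabla f)=\tfrac12\int\big((4-n)\omega-x\cdot\nabla\omega\big)|\nabla^2f|^2,$$
$$\int\omega\,|\nabla f|^2\nabla f\cdot\nabla(x\cdot\nabla f)=\tfrac14\int\big((4-n)\omega-x\cdot\nabla\omega\big)|\nabla f|^4.$$
Moving all terms with a derivative of $\omega$ to the right, we find
$$\int\omega\big(\tfrac12|\nabla^2f|^2+\tfrac14|\nabla f|^4\big)\le C\int\big(|x||\nabla\omega|+|x|^2|\nabla^2\omega|\big)e+C(\|h\|_2+\|\Phi\|_2)Z^{1/2}.$$
The factor in front of $e$ is at most $C\alpha|x|^{-\alpha}$ in $B(0,1)$ and at most $C$ outside. The left side is at least $(I-Z)/4$. Thus
$$I\le C\alpha I+C(Z+\|h\|_2^2+\|\Phi\|_2^2),$$
and we choose $\alpha$ so that $C\alpha\le\frac12$. ∎

**Lemma 7.** *In case (c), with $\beta=\alpha/(16n)$, (8) holds.*

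*Proof.* Take $\delta$ so small that $\kappa\le\alpha/8$. By (9), $J(t)=O(t^\kappa)$ and $\int_T^{2T}D\,dt=O(T^\kappa)$. Hence there is a sequence of times $t\to\infty$ along which
$$tD+Z+M/t=O(t^\kappa).$$
At these times, apply Lemma 6 with $R=t^{1/4}$, $h=-f_t$ and $\Phi=|\zeta|^2\zeta-\partial_\zeta W$. Since $|\Phi|\le C(|a||\zeta|^2+|a|^2|\zeta|)$, we have $t^{1/2}\|\Phi\|_2^2\le C(Z+M/t)$. Using also $\|\nabla f\|_\infty=O(t^\beta)$, we obtain, uniformly in $x$ and $r$,
$$r^{4-n}\int_{B(x,r)}|\nabla f|^4=O\big(\min\{r^4t^{4\beta},\ r^{4-n+\alpha}t^{-\alpha/8}\}\big).$$
Use the first bound for $r\le t^{-2\beta}$ and the second for $r\ge t^{-2\beta}$. In both ranges the result is $O(t^{-4\beta})$. By (5), $\|f(t)\|_{\mathcal B}\to0$ along the sequence, and (7) gives (8). ∎

**Proof of Theorem 2.** Combine Lemmas 3, 5 and 7 with Proposition 1. ∎

## 5 Self-similar and static solutions

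### 5.1 The shooting problem

Let $\nu=(n+2)/2$ and $\varepsilon\ge0$. Consider
$$w''+\frac\nu sw'+w^3=q,\qquad sq'+\nu q=\varepsilon w,\qquad w(0)=1.\tag{13}$$
Suppose that $\nabla U=w(s)x$ with $s=|x|^2/2$. Then $\nabla\Delta U+|\nabla U|^2\nabla U=2sq\,x$, whose divergence is $4s(sq'+\nu q)$. So (13) implies
$$\Delta^2U+\nabla\cdot(|\nabla U|^2\nabla U)=2\varepsilon\,x\cdot\nabla U.\tag{14}$$
For $\varepsilon>0$, this says that $U(x/(8\varepsilon t)^{1/4})$ solves the non-coercive equation.

The regular solution of (13) is determined by
$$q(s)=\varepsilon\int_0^1\sigma^{\nu-1}w(\sigma s)\,d\sigma,\qquad w'(s)=s\int_0^1\sigma^\nu(q-w^3)(\sigma s)\,d\sigma.\tag{15}$$
A contraction argument on a small complex disc gives an analytic solution that depends continuously on $\varepsilon$. It extends to all $s>0$, because $1+\frac12w'^2+\frac14w^4+q^2$ grows at most exponentially away from $s=0$.

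Let $n\le3$ and $k=\nu/3\in\{\frac12,\frac23,\frac56\}$. Put
$$\tau=\frac{s^{1-k}}{1-k},\qquad y=s^kw,\qquad Q=s^\nu q.$$
With a dot for $d/d\tau$, the system becomes
$$\ddot y=Q+by-y^3,\qquad \dot Q=\gamma y,\qquad\text{where } b=k(2k-1)s^{2k-2},\quad\gamma=\varepsilon s^{n/2}.\tag{16}$$
The coefficient $b$ is nonnegative and nonincreasing, and it tends to zero. The function
$$\mathcal E=\tfrac12\dot y^2+\tfrac14y^4-\tfrac12by^2-Qy$$
satisfies
$$\dot{\mathcal E}=-(\tfrac12\dot b+\gamma)y^2=s^{\nu-3}\big(k(2k-1)(1-k)-\varepsilon s^2\big)y^2.\tag{17}$$
Its limit at $s=0$ is $\frac18$ for $n=1$ and $0$ for $n=2,3$. In all cases it is positive for small $s>0$.

Let $\varepsilon>0$. By (17), if $\mathcal E(s_0)\le0$ at some $s_0>0$, then $\mathcal E<0$ for all $s>s_0$. In that range $y$ has no zeros. At a multiple zero of $y$ we have $\mathcal E=0$, and $\ddot y=Q\ne0$ by uniqueness for (16). So a multiple zero is the last zero, and $y$ does not change sign there.

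It follows that the sets
$$I_\pm=\{\varepsilon>0:\ \mathcal E<0\text{ and }\pm y>0\text{ at some point}\}$$
are open and disjoint. For $\varepsilon=\nu$ the solution is $w=q=1$, so $\nu\in I_+$.

**Lemma 8.** *If $\varepsilon>0$ lies in neither $I_+$ nor $I_-$, then $w$ and all its derivatives decay faster than any power of $s$.*

*Proof.* Here $\mathcal E>0$ everywhere, and $\dot{\mathcal E}\le-\frac12\gamma y^2$ for large $\tau$. Hence $\mathcal E$ is bounded and $\int^\infty y^2d\tau<\infty$.

We first show that $y$ is bounded. Every component of $\{|y|>1\}$ is a bounded interval. Suppose that $|y|$ has a large maximum $L$ on such a component, attained at $\tau_0$, say with $y>0$. Since $\mathcal E$ is bounded, $Q(\tau_0)>0$. Thus $Q>0$ and $\ddot y\ge-L^3$ on the rest of the component. This gives $y\ge L/2$ on $[\tau_0,\tau_0+1/L]$, so $L\le4\int y^2d\tau$.

Now fix a large $\tau_0$, and set $h=\gamma(\tau_0)^{-1/3}$ and $\sigma=(\tau-\tau_0)/h\in[0,1]$. Integrating (16) shows that $y$ differs from the polynomial
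$$y(\tau_0)+h\dot y(\tau_0)\sigma+\tfrac12h^2Q(\tau_0)\sigma^2$$
by at most $C(\int_0^1y^2d\sigma)^{1/2}$. All norms on quadratic polynomials are equivalent, so
$$(y^2+h^2\dot y^2+h^4Q^2)(\tau_0)\le C\int_0^1y^2d\sigma\le Ch^2\big(\mathcal E(\tau_0)-\mathcal E(\tau_0+1)\big).$$
The left side is at least $ch^2\mathcal E(\tau_0)$. Hence $\mathcal E$ decays exponentially in $\tau$, and then so do $y$, $\dot y$ and $Q$. Higher derivatives are obtained from (13). ∎

### 5.2 Existence of a decaying profile

**Proposition 2.** *For $n=1,2,3$ we have $I_+\ne(0,\infty)$.*

*Proof.* Suppose that $I_+=(0,\infty)$. Then $y$ returns to zero whenever it becomes negative. We find a value of $\varepsilon$ for which it has too little energy to do so.

**Step 1: choice of the parameter.** For $\varepsilon=0$, the function $\mathcal E$ is positive and nondecreasing, and every positive critical value of $y$ is a strict maximum. If $y$ stayed positive, it would therefore be eventually monotone. A positive or infinite limit would give $\ddot y\le-c<0$, and a zero limit would give $\dot y^2\ge c>0$. Both are impossible. So $y$ has a first positive zero, which is simple.

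Let $[0,\varepsilon_1)$ be the maximal interval on which $y$ has a first positive zero $s_1$ and this zero is simple. Then $0<\varepsilon_1\le\nu$. For $0<\varepsilon<\varepsilon_1$ there is a second zero $s_2$. It is simple, since otherwise $\varepsilon\in I_-$. Hence
$$A=\max_{[s_1,s_2]}|y|\qquad\text{and}\qquad Q_1=Q(s_1)=\varepsilon\int_0^{s_1}s^{n/2}w\,ds$$
are continuous in $\varepsilon$.

As $\varepsilon\to0$, we have $Q_1\to0$, while $A$ stays away from zero. At $\varepsilon=\varepsilon_1$ we have $y\ge0$. Since $\varepsilon_1\in I_+$, the zeros for nearby parameters lie in a fixed bounded interval. So $A\to0$ as $\varepsilon\to\varepsilon_1$, while $Q_1$ stays away from zero. We may therefore choose $\varepsilon\in(0,\varepsilon_1)$ with
$$Q_1=A^3.$$
The substitution $(w,q,\varepsilon)\mapsto(s_1w(s_1\cdot),s_1^3q(s_1\cdot),s_1^2\varepsilon)$ preserves the differential equations and this relation. We use it to arrange $s_1=1$, and set
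$$m=\frac{Q_1}\varepsilon=\int_0^1s^{n/2}w\,ds,\qquad V=|w'(1)|,\qquad d=\frac n{2A}.$$

**Step 2: the negative arc.** Let $\tau_1,\tau_2$ correspond to $s_1,s_2$. Let $z=-y$ attain its maximum $A$ at $\tau_*\in(\tau_1,\tau_2)$, and put $\sigma=A(\tau-\tau_*)$.

On this arc $Q$ decreases from $A^3$, so $\ddot z\ge-2A^3$ and $z\ge A(1-\sigma^2)$. In particular, the arc contains $\{|\sigma|\le1\}$. Bernoulli's inequality gives
$$\gamma\ge\varepsilon\Big(1+\frac n2(\tau-\tau_1)\Big)\ge\frac{A^3}m\big(1+d(1+\sigma)\big).$$
By (17), the function $\mathcal E+\frac12bA^2$ has derivative at most $-\gamma z^2$ on the arc, and it is nonnegative at $\tau_2$. Integrating from $\tau_1$, and using $\int_{-1}^1(1-\sigma^2)^2d\sigma=\frac{16}{15}$, we obtain
$$V^2+k(2k-1)A^2\ge\frac{32}{15m}(1+d)A^4.\tag{18}$$
Integrating from $\tau_*$ instead gives
$$\tfrac14A^4+Q(\tau_*)A\ge\int_{\tau_*}^{\tau_2}\gamma z^2\,d\tau.\tag{19}$$
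In Steps 3 and 4 we use (18) and the positive arc to show that
$$m<1.35\qquad\text{and}\qquad d>\tfrac13.\tag{20}$$
Assuming this, we have
$$\frac{Q(\tau_*)}{A^3}\le1-\frac1{1.35}\int_{-1}^0\frac{4+\sigma}3(1-\sigma^2)\,d\sigma=1-\frac{29}{36\cdot1.35}<0.41.$$
Hence $\ddot z\ge-1.41A^3$ on $[\tau_*,\tau_2]$, and there $z\ge A(1-(6\sigma/7)^2)$. Dividing (19) by $A^4$ now yields
$$0.66\ge\frac1{1.35}\int_0^{7/6}\frac{4+\sigma}3\Big(1-\frac{36\sigma^2}{49}\Big)^2d\sigma=\frac1{1.35}\cdot\frac76\Big(\frac{32}{45}+\frac7{108}\Big)>0.67.$$
This is the required contradiction. It remains to prove (20).

**Step 3: the positive arc for $n=2,3$.** Put $p=sw$, $R=s^3q$, $\Lambda=s\frac d{ds}$ and $\mu=3-\nu$. Then
$$\Lambda^2p=\mu\Lambda p+(1-\mu)p-p^3+R,\qquad\Lambda R=\mu R+\varepsilon s^2p.$$
Let $\chi=k^2+k-1$. The pair $(\mu,\chi)$ equals $(1,\frac19)$ for $n=2$ and $(\frac12,\frac{19}{36})$ for $n=3$.

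For the moment, let the parameter in (13) range over all of $[0,\varepsilon_1)$. On $(0,s_1)$ we have $R\ge0$ and $\mathcal E>0$. At a critical point of $p$, one computes $\mathcal E=s^{4k-4}(\frac14p^4-\frac12\chi p^2-Rp)$. Hence at such a point
$$0\le R<\tfrac14p^3-\tfrac12\chi p.\tag{21}$$
This gives $p^2>2\chi$ and $\Lambda^2p<(1-\mu-\frac32\chi)p<0$. So $p$ has exactly one critical point $s_0\in(0,s_1)$. It is a nondegenerate maximum and depends continuously on $\varepsilon$. As $p$ increases on $[0,s_0]$, (15) gives
$$q\le\frac{\varepsilon w}{\nu-1}\quad\text{on }[0,s_0].\tag{22}$$

We claim that $w$ is nonincreasing on $[0,s_0]$. By (15), this holds whenever $q\le w^3$ on that interval. In that event, (15) and (21) give $\varepsilon w(s_0)/\nu\le q(s_0)<w(s_0)^3/4$. Then (22) improves the bound to
$$q\le\frac\nu{4(\nu-1)}w^3\le\tfrac12w^3\quad\text{on }[0,s_0].$$
Since $q=0$ for $\varepsilon=0$, the claim follows by continuity in $\varepsilon$.

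Return to the parameter and normalization of Step 1, and let $P=p(s_0)$. On $(0,s_0]$ we have $0\le\Lambda p\le p$ by the claim, and $\Lambda R\ge2R$ by (22). Thus $R/p^2$ is nondecreasing there, and
$$\Lambda\big(\tfrac12(\Lambda p)^2+\tfrac14p^4-\tfrac12p^2\big)\le R\,\Lambda p.$$
Integrating and using (21), we find
$$\tfrac14P^4-\tfrac12P^2\le\tfrac13R(s_0)P<\tfrac1{12}P^4-\tfrac16\chi P^2.$$
So $P^2<3-\chi$, and $P<1.7$.

On $[s_0,1]$, the function $\Gamma=((\Lambda p)^2+\frac12p^4)^{1/2}$ satisfies $\Gamma\Lambda\Gamma\le\mu(\Lambda p)^2\le-\Gamma\Lambda p$. Hence $\Gamma+p$ is nonincreasing, and
$$-s^2w'=p-\Lambda p\le P+P^2/\sqrt2<3.75.$$
Consequently $V<3.75$ and $p\le3.75(1-s)$ on $[s_0,1]$. The latter bound also holds on $[0,s_0]$, where $p\le P$. Therefore
$$m\le\int_0^1p\,ds\le\int_0^1\min\{1.7,\ 3.75(1-s)\}\,ds<1.32.$$
Finally, (18) gives $A^4<15+A^2$. So $A<3$ and $d>\frac13$, which proves (20).

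**Step 4: the positive arc for $n=1$.** Here $b=0$, $\tau_1=2$ and $m=\frac12\int_0^2\tau y\,d\tau$. At a critical point of $y$ in $(0,2)$, the inequality $\mathcal E>0$ gives $Q<y^3/4$. So $y$ rises to a single maximum $L$ and then descends. On either branch,
$$\dot y^2=\tfrac12(L^4-y^4)-2\int_y^LQ\,dy.$$
Let $\bar Q=L^{-1}\int_0^LQ\,dy$, taken along the descending branch, and put $\lambda=4\bar Q/L^3$. Then
$$2V^2=(1-\lambda)L^4,\qquad0<\lambda<1,\qquad\lambda\le4(A/L)^3.$$

The function $Q$ increases with $\tau$, and this has two consequences. First, the descent is slower than the ascent at every height. So each superlevel interval of $y$ has its midpoint in $(0,1]$, and $m\le\frac12\int_0^2y\,d\tau$. Second, $\int_y^LQ\,dy\le\bar Q(L-y)$ on both branches. With $x=y/L$, this gives
$$\frac{2\dot y^2}{L^4}\ge(1-\lambda)(1-x^4)+\lambda(x-x^4)\ge(1-x^4)^{1-\lambda}(x-x^4)^\lambda.$$
We use the integrals
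$$\int_0^1\frac{x\,dx}{\sqrt{1-x^4}}=\frac\pi4,\qquad\int_0^1\frac{x\,dx}{\sqrt{x-x^4}}=\frac\pi3,$$
$$\int_0^1\frac{2\sqrt2\,dx}{\sqrt{1-x^4}}=\tfrac{\sqrt2}2\mathrm B(\tfrac14,\tfrac12)<3.71,\qquad\int_0^1\frac{2\sqrt2\,dx}{\sqrt{x-x^4}}=\tfrac{2\sqrt2}3\mathrm B(\tfrac16,\tfrac12)<6.87.$$
Applying Hölder's inequality to $\int_0^2y\,d\tau$ and to $\int_0^2d\tau$, we obtain
$$m\le\frac\pi{2\sqrt2}\Big(\frac43\Big)^\lambda,\qquad2L\le3.71^{1-\lambda}\,6.87^\lambda.\tag{23}$$
At $\lambda=\frac23$ the first bound is less than $1.35$. Inequality (18) now reads
$$1-\lambda\ge\frac{64}{15m}\Big(\frac AL\Big)^3\Big(\frac AL+\frac1{2L}\Big).\tag{24}$$

Suppose that $\lambda\ge\frac23$. Since $\lambda(3/4)^\lambda$ increases on $[0,1]$, (23) gives $\lambda/m\ge\frac{2}{3\cdot1.35}$. Also $A/L\ge6^{-1/3}>0.55$ and $1/(2L)>0.14$. The right side of (24) is then at least $\frac{16}{15}\cdot\frac2{3\cdot1.35}\cdot0.69>\frac13$, which is impossible. Hence $\lambda<\frac23$ and $m<1.35$.

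Finally, (23) and the bound $xe^{-cx}\le1/(ec)$ give
$$(1-\lambda)(2L)^4\le\frac{6.87^4}{4e\ln(6.87/3.71)}<335.$$
Since $d=1/(2A)$, it follows from (24) that
$$d^{-4}(1+d)\le\frac{15\cdot1.35}{64}\cdot335<108.$$
The left side decreases in $d$ and equals $108$ at $d=\frac13$. This proves (20) and completes the proof. ∎

**Proof of Theorem 3.** (i) The sets $I_\pm$ are open and disjoint, and $I_+$ is neither empty nor all of $(0,\infty)$. By connectedness, some $\varepsilon>0$ lies in neither set. By Lemma 8, $-\int_{|x|^2/2}^\infty w\,ds$ is a nonzero Schwartz solution of (14). A dilation $U$ of it gives a smooth solution $u=U(x/t^{1/4})$ of (1), which satisfies Duhamel's formula from every positive time.

For $j=1,2$, the quantity $t^{j/4}\|\nabla^ju(t)\|_\infty$ is a positive constant, and
$$\frac1{|B(x,r)|}\int_{B(x,r)}|\nabla^ju(t)|^{4/j}\le\frac Ct\min\{1,(t^{1/4}/r)^n\}.\tag{25}$$
Hence $u\in X$ and $u(1+\cdot)\in X_0$. The latter solution has Schwartz data and violates conclusion (i) of Theorem 2.

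(ii) For $n=4$ and $\varepsilon=0$, the pair $w=2\sqrt2/(1+s^2)$, $q=0$ solves the differential equations in (13). By (14), $2\sqrt2\arctan(|x|^2/2)$ is a static solution. It is Lipschitz and has a limit at infinity, so it belongs to VMO.

(iii) Take the solution $u$ from (i) with $n=1$. Since $\|u(t_0)\|_1\to0$ as $t_0\to0$, we may let the initial time tend to zero in Duhamel's formula, and we obtain $u=G(u)$. Regarded as a function of $x_1$ on $\mathbb R^n$, it is again a mild solution with zero data. It belongs to $X$, because (25) holds with the exponent $1$ in place of $n$. ∎
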